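\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\var}{var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{main}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Anderson polymer in a fractional Brownian sheet]{Anderson polymer in a fractional Brownian sheet: failure of the KPZ scaling relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a continuous-time simple random walk on $\Z$, and let $B^x_t$ be a fractional Brownian sheet with Hurst parameters $H$ in time and $K$ in space. We study the polymer with partition function
$$
u(t)=\E^X\Bigl[e^{\int_0^t \mathrm{d}B^{X(s)}_s}\Bigr].
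$$
The KPZ relation $\chi=2\xi-1$ between the fluctuation and wandering exponents leads to the Flory value $\xi=(1+H)/(2-K)$. Physicists have predicted since 1989 that long memory in time destroys this relation.

We prove that it does, for every $H>3/4$, when $\delta=1-H-K$ is positive and small. Both exponents then equal $H/(1-K)$, up to an error $o(\delta)$. Hence $(1-\chi)/(1-\xi)$ is close to $1$, where the KPZ relation would make it $2$. We also prove that the polymer has no linear response: a tilt $\theta$ changes the Lyapunov exponent by $O(|\theta|^p)$, with $p\to\infty$ as $\delta\to0$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X(\cdot)$ be the simple symmetric random walk on $\Z$ with jump rate $\kappa>0$ and $X(0)=0$, and write $\E^X$ for its expectation. Put $R_H(t,s)=\frac12(|t|^{2H}+|s|^{2H}-|t-s|^{2H})$. The environment is a centered Gaussian field, independent of the walk, with covariance
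\begin{equation}\label{cov}
\E\bigl(B^x_tB^y_s\bigr)=R_H(t,s)\,R_K(x,y).
\end{equation}
The \emph{Anderson polymer} is the Gibbs measure
$$
\langle F\rangle_t:=\frac1{u(t)}\,\E^X\Bigl[F(X)\,e^{\int_0^t \mathrm{d}B^{X(s)}_s}\Bigr],
\qquad u(t):=\E^X\Bigl[e^{\int_0^t \mathrm{d}B^{X(s)}_s}\Bigr],
$$
where the integral is the sum of the increments of $B$ collected between the jumps. We measure the wandering of the polymer by
$$
W(t):=\E\langle D_t\rangle_t,\qquad D_t:=\frac1t\int_0^t|X(s)|\,\mathrm{d}s .
$$
Informally, the wandering and fluctuation exponents are defined by $W(t)\approx t^{\xi}$ and $\var\log u(t)\approx t^{2\chi}$.

For Brownian potentials, the exponential growth of $u(t)$ is studied in \cite{CM,CMS}. Kalbasi, Mountford and Viens \cite{KMV}, whose paper is our starting point, treat covariances $R_H(t,s)Q(x,y)$ with independent sites or with periodic $Q$. They ask whether the long memory of the case $H>1/2$ changes the order of $\log u(t)$, and show that it can do so at most by a factor $\sqrt{\log t}$. Here we ask whether long memory changes the scaling laws of the polymer.

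The basic scaling law is the KPZ relation
\begin{equation}\label{kpz}
\chi=2\xi-1 .
\end{equation}
It says that a displacement $x$ over a time $t$ costs about $x^2/t$. It is proved in \cite{Ch,AD} for independent weights, assuming that the exponents exist in a suitable sense. In the environment \eqref{cov}, a displacement $x$ changes the energy by about $t^Hx^K$. Together with \eqref{kpz} this suggests the Flory exponent
$$
\xi_F=\frac{1+H}{2-K}=1-\frac{\delta}{2-K},\qquad \delta:=1-H-K .
$$
When there is no memory ($H=1/2$), Dembin, Elboim and Peled \cite{DEP} proved this formula and \eqref{kpz} for a zero-temperature model; see also \cite{OPW}. Bounds on $\xi$ for other spatially correlated environments are given in \cite{BTV,La}. These works use the invariance of the environment under shears $x\mapsto x+f(t)$, and so does the proof of differentiability of the shape function in \cite{BD}.

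Temporal correlations destroy this invariance. Medina, Hwa, Kardar and Zhang \cite{MHKZ} argued from a renormalization group computation that \eqref{kpz} is then lost. Fedorenko \cite{Fe} predicted that the response to a small tilt $\theta$ becomes $\theta^\phi$ with $\phi>1$. Rigorous work on time-correlated polymers includes growth rates \cite{KMV} and weak-coupling limits \cite{De}, but we know of no proof of either prediction. The following two theorems establish both in an open set of parameters.

\begin{main}\label{thm1}
Let $H\in(3/4,1)$ and $\kappa>0$. There are $\alpha,\delta_0>0$ such that the following holds whenever $0<\delta<\delta_0$. Put
$$
\xi_*:=\frac{H}{1-K}=1-\frac{\delta}{1-K}.
$$
Then, for some $c,C>0$ and all large $t$,
$$
c\,t^{\xi_*}\le W(t)\le C\,t^{\xi_*+\delta^{1+\alpha}},
\qquad
c\,t^{\xi_*}\le \sqrt{\var\log u(t)}\le C\,t^{\xi_*+\delta^{1+\alpha}} .
$$
The upper bound on $W(t)$ also holds for $\E\langle|X(t)|\rangle_t$.
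\end{main}

Whether the exponents are defined by upper or by lower limits, it follows for small $\delta$ that
$$
\xi<\xi_F\qquad\text{and}\qquad \chi-(2\xi-1)\ge\delta-2\delta^{1+\alpha}>0 .
$$
Adding a function of time to $B$ changes $\var\log u(t)$ but not the Gibbs measure. The first inequality therefore shows that the effect is not due to the normalization $B^0\equiv0$.

\begin{main}\label{thm2}
Under the same assumptions, the Lyapunov exponent
$$
\lambda(\theta):=\lim_{t\to\infty}\frac1t\,\E\log\E^X\Bigl[e^{\int_0^t \mathrm{d}B^{X(s)}_s+\theta X(t)}\Bigr]
$$
exists and is finite, and $0\le\lambda(\theta)-\lambda(0)\le C|\theta|^{\delta^{-\alpha}}$ for $|\theta|\le1$.
\end{main}

In particular $\lambda''(0)=0$, so the shape function, which is the Legendre dual of $\lambda$, has infinite curvature at zero velocity.

The theorems determine the exponents to first order in $\delta$; they do not show that the upper and lower exponents coincide. The threshold $\delta_0$ depends on $H$ and $\kappa$. The range $1/2<H\le3/4$ and the independent sites of \cite{KMV} are not covered.

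The proof follows the price $\theta(T)$ of a unit of displacement as the time scale passes from $T$ to $2^NT$. In natural units, a polymer at rest gains an energy of order $N$ from the $N$ new dyadic scales. A polymer with a large steady velocity gains only $o(N)$, because it never stays long enough to use the memory of the noise. The handicap of moving paths is thus renewed at every step, and $\theta(T)$ hardly decreases. The cost of a displacement $x$ is then almost linear, and the balance $x\approx t^Hx^K$ gives $\xi_*$. The condition $H>3/4$ appears as the integrability of $|V|^{2-4H}$ at large velocities $V$.

The paper is arranged as follows.

Section \ref{s-prelim} decomposes the noise and recalls Gaussian concentration, and Section \ref{s-energy} proves two estimates on the energy of a path.

Section \ref{s-super} treats the pinned free energy and defines $\theta(T)$.

Section \ref{s-lower} bounds the gain at rest from below. Sections \ref{s-poly} and \ref{s-upper} bound the gain in motion from above.

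Section \ref{s-iter} iterates these bounds. Theorem \ref{thm2} is proved in Section \ref{s-lyap} and Theorem \ref{thm1} in Section \ref{s-exp}.

\section{Preliminaries}\label{s-prelim}

We fix $H\in(3/4,1)$ and $\kappa$, and take $\delta$ small, so that $(1-H)/2\le K<1/4$. Up to the end of Section \ref{s-iter}, the positive constants $c,C$ depend only on $H$ and $\kappa$. The symbol $o(\cdot)$ refers to $\delta\to0$ and is uniform in everything except $H$ and $\kappa$.

\subsection{The fractional Brownian sheet}
We use a representation of fractional noise by overlapping time intervals; see \cite{KT}. Let $\nu$ be the multiple of $\ell^{2H-4}\,\mathrm{d}s\,\mathrm{d}\ell$, on the set of open intervals $J=(s,s+\ell)$, for which
\begin{equation}\label{nu}
\nu\{J:\ t,t'\in J\}=H(2H-1)|t-t'|^{2H-2}.
\end{equation}
Let $(e_x)_{x\in\R}$ be vectors in a Hilbert space $\mathfrak h$ with $(e_x,e_y)=R_K(x,y)$. Thus $e_0=0$ and $\|e_x-e_y\|=|x-y|^K$. Let $\mathbf W$ be the isonormal Gaussian process on $L^2(\nu;\mathfrak h)$.

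The \emph{energy} of a piecewise affine path $\gamma$ on an interval $I$, relative to a family $\cJ$ of intervals, is
$$
\cE(\gamma;\cJ):=\mathbf W\Bigl(J\mapsto\mathbf 1_{\cJ}(J)\int_{J\cap I}e_{\gamma(t)}\,\mathrm{d}t\Bigr).
$$
By \eqref{nu}, the family of all intervals gives a realization of $\int_I\mathrm{d}B^{\gamma(t)}_t$. We write $\cE_I(\gamma)$ for the energy relative to $\{J\subset I\}$. Disjoint families carry independent noises. In particular, the fields $\cE_I$ of non-overlapping intervals are independent.

The following facts are immediate. Energies are invariant in law under time shifts and under $x\mapsto-x$. Dilating time by $s$ and space by $y$ multiplies them, in law, by $s^Hy^K$. For a constant $y$, the field $\gamma\mapsto\cE(\gamma+y;\cJ)-\cE(y;\cJ)$ has the law of $\cE(\cdot\,;\cJ)$. By \eqref{nu} and the concavity of $x^{2K}$,
\begin{equation}\label{varb}
\var\bigl(\cE(\gamma;\cJ)-\cE(\gamma';\cJ)\bigr)\le C|I|^{2H}\Bigl(\frac1{|I|}\int_I|\gamma-\gamma'|\Bigr)^{2K}.
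\end{equation}
Finally, by the conditional Jensen inequality, \emph{discarding the noise of a family of intervals cannot increase the expected logarithm of a partition function}.

\subsection{Concentration inequalities}
Call $Y$ \emph{$s^2$-concentrated} if $\E e^{q(Y-\E Y)}\le e^{q^2s^2/2}$ for all $q>0$. If the jointly Gaussian variables $G_z$ have variances at most $s^2$, then $\sup_zG_z$ and $\log\int e^{G_z}\mu(\mathrm{d}z)$ are $s^2$-concentrated whenever they are finite \cite{Le}. The parameters $s^2$ add under independent sums.

\begin{lem}\label{union}
Let $Y_z$ be $s_z^2$-concentrated for $z$ in a countable set. Let $\pi_z>0$ satisfy $\sum_z\pi_z\le1$, let $q>0$, and put
$$
Y_z':=Y_z-\E Y_z-\frac q2s_z^2-\frac1q\log\frac1{\pi_z}.
$$
Then $\E\sup_zY'_z\le0$. If $q\le1$, then also $\E\log\sum_ze^{Y'_z}\le0$.
\end{lem}

\begin{proof}
Both variables are at most $q^{-1}\log\sum_ze^{qY_z'}$, and $\E e^{qY'_z}\le\pi_z$.
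\end{proof}

\section{Two Estimates on the Energy}\label{s-energy}

For $t,\theta>0$ put
$$
\sigma(t,\theta):=t^{H/(1-K)}\,\theta^{-K/(1-K)}.
$$
If $w=\sigma(t,\theta)/\theta$, then $\theta w=t^Hw^K=\sigma(t,\theta)$. So $w$ is the distance at which a price $\theta$ per unit length balances the energy.

When time is cut into segments, the intervals $J$ that straddle a cut leave a residue. As in \cite{KMV}, we bound the residue by a supremum of a Gaussian field.

\begin{lem}\label{residue}
Let $I$ consist of $k$ consecutive segments of length $\ell$. Suppose that every $J\in\cJ$ contains an endpoint of one of these segments. For $\rho>0$ and $n\ge1$ there is a random variable $\Xi$, with $\E\,\Xi\le Cn^{2/3}k\,\sigma(\ell,\rho)$, such that for all paths $\gamma,\gamma'$ on $I$,
$$
\cE(\gamma;\cJ)-\cE(\gamma';\cJ)\le\frac\rho\ell\int_I\bigl(|\gamma-\gamma'|+2^{-n}|\gamma'|\bigr)+\Xi .
$$
\end{lem}

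\begin{proof}
Let $\beta$ be a fractional Brownian motion on $\R$ with parameter $K$. We first claim that
\begin{equation}\label{supfbm}
\E\sup_{x,y}\bigl[\beta(x)-\beta(y)-|x-y|-2^{-n}|y|\bigr]\le Cn^{2/3}.
\end{equation}
For $i,j\in\Z$, the supremum of $\beta(x)-\beta(y)$ over $y\in[i,i+1]$ and $x-y\in[j,j+1]$ has mean at most $C$ and is $(1+|j|)^{1/2}$-concentrated. Apply Lemma \ref{union} with $\pi_{ij}=c2^{-n}\exp(-2^{-n}|i|-|j|/2)$ and $q\ge1$. It bounds the left side of \eqref{supfbm} by $Cq^2+Cn/q$, and we take $q=n^{1/3}$.

Let $\cJ_t=\{J\in\cJ:t\in J\}$ and $A(t)=\nu(\cJ_t)^{1/2}$. By \eqref{nu}, $A(t)\le Cd(t)^{H-1}$, where $d(t)$ is the distance from $t$ to the nearest endpoint of a segment. We have $\mathbf W(\mathbf 1_{\cJ_t}e_x)=A(t)\beta_t(x)$, where each $\beta_t$ has the law of $\beta$. The stochastic Fubini theorem gives the version
$$
\cE(\gamma;\cJ)=\int_IA(t)\beta_t(\gamma(t))\,\mathrm{d}t .
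$$
So we may take
$$
\Xi=\int_I\sup_{x,y}\Bigl[A(t)\bigl(\beta_t(x)-\beta_t(y)\bigr)-\frac\rho\ell\bigl(|x-y|+2^{-n}|y|\bigr)\Bigr]\mathrm{d}t .
$$
By \eqref{supfbm} and scaling, the integrand has mean at most $Cn^{2/3}A(t)^{1/(1-K)}(\rho/\ell)^{-K/(1-K)}$. Since $(1-H)/(1-K)\le1/3$, this is integrable, and its integral over one segment is at most $Cn^{2/3}\sigma(\ell,\rho)$.
\end{proof}

The next lemma improves \eqref{varb} for two nearby paths that move fast.

\begin{lem}\label{strip}
Let $\gamma,\gamma'$ be affine on an interval of length $\ell\ge1$, and let $h\ge1$. Suppose that $|\gamma-\gamma'|\le h\ell$ and that both slopes lie in $[V-h,V+h]$. Then, for every $\cJ$,
$$
\var\bigl(\cE(\gamma;\cJ)-\cE(\gamma';\cJ)\bigr)\le C\ell^2\,h\,(h+|V|)^{1-2H}.
$$
\end{lem}

\begin{proof}
The variance increases with $\cJ$, so let $\cJ$ contain all intervals. By scaling and $H+K<1$, we may work on $[0,1]$. If $|V|\le2h$, the claim follows from \eqref{varb}. Suppose that $|V|>2h$. By the spectral representation, the variance is at most
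$$
C\iint|k|^{-1-2K}|\omega|^{1-2H}|\widehat f_k(\omega)|^2\,\mathrm{d}\omega\,\mathrm{d}k,
\qquad f_k=\bigl(e^{ik\gamma}-e^{ik\gamma'}\bigr)\mathbf 1_{[0,1]} .
$$
If $|k|h\le1$, then $e^{-ikVt}f_k(t)$ and its derivative are at most $C|k|h$ in modulus on $(0,1)$. Hence $|\widehat f_k(\omega)|\le C|k|h/(1+|\omega-kV|)$. If $|k|h>1$, we treat the two exponentials separately. Each has transform at most $C/(1+|\omega-kV'|)$, where its slope $V'$ satisfies $|V'|\ge|V|/2$. Moreover
$$
\int|\omega|^{1-2H}(1+|\omega-y|)^{-2}\,\mathrm{d}\omega\le C|y|^{1-2H}.
$$
The variance is therefore at most
\[
C|V|^{1-2H}\int|k|^{-2+2\delta}\min(1,k^2h^2)\,\mathrm{d}k\le C|V|^{1-2H}h^{1-2\delta}.\qedhere
\]
\end{proof}

\section{Super-additivity and Concavity}\label{s-super}

For $x\in\Z$ and $h\ge0$, define the pinned free energies
$$
p_h(t,x):=\E\log\E^X\bigl[e^{\cE_{[0,t]}(X)+hD_t}\mathbf 1_{\{X(t)=x\}}\bigr],\qquad p:=p_0 .
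$$
If $Z_I(x,y)$ is the partition function with energy $\cE_I$ of the walks from $x$ to $y$, then $\E\log Z_I(x,y)=p(|I|,y-x)$. Let $\cN_t$ be the number of jumps up to time $t$. Jensen's inequality gives, for $\theta\ge0$,
\begin{equation}\label{crude}
\begin{aligned}
p(t,x)&\ge\log \mathrm P(X(t)=x),\\
p_h(t,x)+\theta|x|&\le\log\E^X\exp\bigl((h+\theta)\cN_t+\tfrac12t^{2H}\cN_t^{2K}\bigr)<\infty .
\end{aligned}
\end{equation}

\begin{lem}\label{concave}
We have $p(s+t,x+y)\ge p(s,x)+p(t,y)$. The function $p(t,\cdot)$ is even and concave on $\Z$.
\end{lem}

\begin{proof}
For the first claim, discard the intervals containing $s$ and impose $X(s)=x$. For concavity we use path switching \cite{KM}. Two independent walks, one from $0$ to $x+1$ and one from $1$ to $x$, must meet. Exchanging them after their first meeting preserves their joint law and their total energy. Hence $Z_I(0,x+1)Z_I(1,x)\le Z_I(0,x)Z_I(1,x+1)$. Now take expected logarithms.
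\end{proof}

We next fix the parameters. Let $a=(4H-3)/100$. Since $H>3/4$, we can choose $a'\in(1,2)$ with $a'(2-2H)<2H-1$. Put $\alpha=a(a'-1)/4$ and
$$
v=\frac1{\delta\log(1/\delta)},\quad N=\lfloor v^{1/(1+a)}\rfloor,\quad M=\frac vN,\quad \eta=M^{-a'},\quad L=2^N .
$$
Then $M\sim N^a$, and for small $\delta$,
\begin{equation}\label{param}
\delta v=o(1),\qquad
\frac{v^{3-4H}}{\eta}+\frac{\eta^{-(2-2H)/(2H-1)}}{M}\le N^{-c},\qquad
\frac\eta N\le\delta^{1+2\alpha}.
\end{equation}
In particular $L^\delta=1+o(1)$.

The cost of a displacement and its Legendre transform are
$$
\Omega_T(x):=p(T,0)-p(T,x),\qquad g_T(\theta):=\max_{x\in\Z}\bigl(\theta x-\Omega_T(x)\bigr).
$$
The function $\Omega_T$ is even, convex and nonnegative, and it is superlinear by \eqref{crude}. So $g_T$ is continuous and nondecreasing on $[0,\infty)$, vanishes at $0$ and is unbounded. We define the \emph{price} $\theta(T)$ as the unique positive solution of
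$$
g_T(\theta)=v\,\sigma(T,\theta).
$$
When $T$ is understood, we write
$$
\theta=\theta(T),\qquad \sigma=\sigma(T,\theta),\qquad w=\sigma/\theta,\qquad r=p(T,0)/T .
$$
We then have
\begin{equation}\label{price}
\Omega_T(x)\ge\theta\,(|x|-vw)_+\ \text{ for all }x,
\qquad
\Omega_T(x)\le\theta|x|\ \text{ for }|x|\le vw .
\end{equation}
The first bound comes from the definition. For the second, a maximizer $x_*$ in $g_T(\theta)$ satisfies $x_*\ge vw$ and $\Omega_T(x_*)\le\theta x_*$, and $\Omega_T$ is convex.

\begin{defn}
A time $T\ge1$ is \emph{regular} if $\sigma\ge N^{1/5}$, $w\ge1$, and
\begin{align}
p(T/L,y)&\ge rT/L-\sigma&&\text{for all integers }|y|\le w/L,\label{R1}\\
p_{\theta/M}(T,x)&\le rT+Mv\sigma&&\text{for all }x\in\Z .\label{R2}
\end{align}
\end{defn}

Condition \eqref{R1} lets us join nearby endpoints cheaply. Condition \eqref{R2} controls the excursions of a pinned path.

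\section{Lower Bound}\label{s-lower}

In this section we show that a polymer at rest profits from a positive fraction of the $N$ dyadic scales between $T$ and $LT$.

\begin{prop}\label{gain}
If $T$ is regular, then $p(LT,0)\ge LTr+cNL\sigma$.
\end{prop}

\begin{proof}
A large integer $Q\ge4$ and a small $\varepsilon\in(0,1)$, both depending only on $H$, will be chosen below. Cut $[0,LT]$ into $L$ blocks of length $T$.

\textbf{Step 1: nested intervals.}
Put
$$
\ell_0=\lceil\sqrt L\,\rceil,\qquad k_i=\lceil Q\ell_{i-1}/N\rceil,\qquad \ell_i=Q\ell_{i-1}+2k_i .
$$
An interval $I$ of level $i\ge1$ has $\ell_i$ blocks. Its first and last $k_i$ blocks are its \emph{ramps}. The remainder is its \emph{plateau} $P_I$, which is divided into $Q$ intervals of level $i-1$. Let $n$ be maximal with $\ell_n\le L$, so that $cN/\log Q\le n\le N$. Start with $\lfloor L/\ell_n\rfloor$ consecutive intervals of level $n$. As $\ell_i\le(1+3/N)Q\ell_{i-1}$, the intervals of any one level cover at least $cL$ blocks.

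Let $h_i=k_i\lfloor\varepsilon Nw\rfloor=(1+o(1))\varepsilon\ell_iw$. For $I$ of level $i\ge1$, let $\tau_I$ be the function that vanishes outside $I$, equals $h_i$ on $P_I$ and is affine on the ramps. We shall pin the walk, at the endpoints of all blocks, to the skeleton $\sum_I\epsilon_I\tau_I$, with signs $\epsilon_I=\pm1$.

The signs are chosen from level $n$ downwards. The families
$$
\cJ_I=\{J\subset P_I:\ |J|>|P_I|/2\}
$$
are disjoint, and none of their members fits in a block. The ancestors of $I$ contribute a constant $x$ to the skeleton on $I$. With $h=h_i$, let $\epsilon_I$ be the sign of
$$
G_I:=\cE(x+h;\cJ_I)-\cE(x-h;\cJ_I).
$$
Given the noise outside $\cJ_I$, this variable is centered Gaussian with variance
$$
s_I^2=(2h)^{2K}\int_{\cJ_I}|J|^2\,\mathrm{d}\nu=c\,(2h)^{2K}|P_I|^{2H}.
$$
Thus $s_I\ge c\varepsilon^K\ell_i^{1-\delta}\sigma\ge c\varepsilon^{1/4}\ell_i\sigma$.

\textbf{Step 2: the cost.}
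Let $Z_j$ be the pinned partition function of block $j$, with the noise of the intervals inside that block. Let $\mu$ be the product of the corresponding Gibbs measures. Jensen's inequality with respect to $\mu$ gives
\begin{equation}\label{jens}
p(LT,0)\ge\sum_j\E\log Z_j+\sum_I\E\,\mu\bigl(\cE(X;\cJ_I)\bigr),
\end{equation}
because the remaining noise is centered and independent of $\mu$.

The skeleton is independent of the noise inside the blocks, and it moves by at most $Nw\le vw$ in each block. By \eqref{price}, the first sum in \eqref{jens} is at least $LTr-\sum_I2\theta h_i$. So an interval of level $i$ costs at most $3\varepsilon\ell_i\sigma$.

Consider a block with displacement $y$. By Jensen's inequality, \eqref{price} and \eqref{R2}, the mean time-averaged distance of the walk from its starting point in this block is at most
\begin{equation}\label{inblock}
\frac M\theta\bigl(p_{\theta/M}(T,y)-p(T,y)\bigr)\le2M^2vw .
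\end{equation}

\textbf{Step 3: the gain.}
Fix $I$. The measure $\mu$ depends on the noise of $\cJ_I$ only through $G_I$. Gaussian regression on $G_I$ gives
\begin{equation}\label{regr}
\E\,\mu\bigl(\cE(X;\cJ_I)\bigr)
=\E\Bigl[\frac{G_I}{s_I^2}\int_{\cJ_I}|J|\int_J\mu\bigl((e_{X(t)}-e_x,\,e_{x+h}-e_{x-h})\bigr)\,\mathrm{d}t\,\mathrm{d}\nu\Bigr].
\end{equation}
We were free to subtract $e_x$ because $\E[G_I\,|\,x]=0$. For $t\in P_I$ write $X(t)=x+\epsilon_I(h+\Delta_t)$. Then
$$
\epsilon_I\,(e_{X(t)}-e_x,\,e_{x+h}-e_{x-h})
=\tfrac12\bigl(|2h+\Delta_t|^{2K}-|\Delta_t|^{2K}\bigr)
\ge\tfrac12(2h)^{2K}-|\Delta_t|^{2K}.
$$
Condition on the noise of all the families $\cJ_{I'}$. For $J\in\cJ_I$, \eqref{inblock} shows that the conditional mean of $|J|^{-1}\int_J\mu(|\Delta_t|)\,\mathrm{d}t$ is at most
$$
\sum_{1\le i'<i}h_{i'}+6M^2vw\le3h/Q .
$$
Choose $Q$ so that $(3/(2Q))^{2K}\le1/4$ for all $K\ge(1-H)/2$. By the concavity of $x^{2K}$, \eqref{regr} is then at least $\E|G_I|/4\ge c\varepsilon^{1/4}\ell_i\sigma$.

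For small $\varepsilon$ this is more than twice the cost $3\varepsilon\ell_i\sigma$. Each of the $n$ levels therefore contributes at least $cL\sigma$ to \eqref{jens}.
\end{proof}

\section{Polygonal Paths}\label{s-poly}

In this section we show that a path cannot gain $N$ per unit time unless it slows down or has a very large total variation. We approximate curves by dyadic polygons, as in \cite{LS,DW}. The resulting variances are then summed by means of a convex function of the velocity with bounded slope.

\begin{prop}\label{poly}
Let $1\le n\le2N$ and $I_0=[0,2^n]$. Let $\gamma$ range over the continuous paths with $\gamma(0)=0$ that have an integer slope $V_j$ on each $[j,j+1]$. Then
$$
\E\sup_\gamma\Bigl\{\cE_{I_0}(\gamma)-\sum_j\Bigl(\frac\eta2|V_j|+\frac14(v-V_j)_+\Bigr)\Bigr\}\le o(N)\,2^n .
$$
\end{prop}

\begin{proof}
Put $\|\gamma\|=\sum_j|V_j|$, $m=\lceil\log^2N\rceil$ and $\Gamma=\log^3N$.

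\textbf{Step 1: approximation.}
For $0\le i\le n$, let $\gamma_i$ interpolate linearly the values $2^i\lfloor2^{-i}\gamma(t)\rfloor$ at the times $t\in2^i\Z$. Thus $\gamma_0=\gamma$. A dyadic interval $I$ of length $2^i$ is said to have level $i$. Let $V_I$ be the mean slope of $\gamma$ on $I$. For $i\ge1$, the mean slopes on the two halves of $I$ are $V_I\pm u_I$, with $u_I\ge0$.

On $I$ we have $|\gamma_{i-1}-\gamma_i|\le C2^i(1+u_I)$, and the slopes of both paths are within $1+u_I$ of $V_I$. Apply Lemma \ref{strip} on each half of $I$. Relative to any family, the difference of the energies of $\gamma_{i-1}|_I$ and $\gamma_i|_I$ has variance at most $C4^if_I$, where
$$
f_I:=(1+|V_I|)^{1-2H}+u_I(u_I+|V_I|)^{1-2H}.
$$
(The last term is zero if $u_I=0$.)

The path $\gamma_n$ is linear, with an integer slope $z$ such that $|z|\le1+2^{-n}\|\gamma\|$. Its energy has variance at most $C4^n|z|^{1/2}$. Lemma \ref{union}, with $q=2^{-n}$ and $\pi_z=c(1+|z|)^{-2}$, gives
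\begin{equation}\label{top}
\cE_{I_0}(\gamma_n)\le\frac\eta8\|\gamma\|+\Xi_0,\qquad \E\,\Xi_0\le C2^n/\eta=o(N)\,2^n .
\end{equation}
Here and below, the random variables called $\Xi$ do not depend on the path.

\textbf{Step 2: one level.}
We claim that for $1\le i\le n$,
\begin{equation}\label{level}
\cE_{I_0}(\gamma_{i-1})-\cE_{I_0}(\gamma_i)\le C_1\Gamma\sum_{|I|=2^i}|I|f_I+CN^{-3}\|\gamma\|+\Xi_i,
\qquad \E\,\Xi_i\le o(1)\,2^n .
\end{equation}
Cut $I_0$ into segments of length $\ell=2^{\min(i+m,n)}$. If there are several segments, apply Lemma \ref{residue}, with $\rho=2^mN^{-3}$, to the intervals $J\subset I_0$ that straddle a cut. We have
$$
\int_{I_0}\bigl(|\gamma_{i-1}-\gamma_i|+2^{-n}|\gamma_i|\bigr)\le C2^i(2^n+\|\gamma\|).
$$
So these intervals contribute at most $CN^{-3}(2^n+\|\gamma\|)+\Xi$, where $\E\,\Xi\le CN^{2/3}2^n\rho^{-K}=o(1)\,2^n$.

The other intervals contribute $\sum_{|I|=2^i}G_I$. Here $G_I$ is the difference of the energies of $\gamma_{i-1}|_I$ and $\gamma_i|_I$, relative to the intervals inside the segment that contains $I$. Sort the $I$ into at most $2^m$ classes according to their position in their segment. For a fixed path, the $G_I$ of one class are independent.

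Consider a class with $k$ members. List the integers $2^{1-i}\gamma_{i-1}(t)$ at $t=0$ and then at the left end, midpoint and right end of each member. Their successive differences form a vector $z\in\Z^{3k}$. It determines $\gamma_{i-1}$ and $\gamma_i$ on every member, and $\sum_l|z_l|\le2^{1-i}\|\gamma\|+3k$. Let $\pi_z=\prod_l\frac14(1+|z_l|)^{-2}$. The inequality $\log(1+y)\le\log A+y/A$, with $A=2^mN^3$, gives
$$
\log(1/\pi_z)\le Cmk+C2^{-i-m}N^{-3}\|\gamma\| .
$$
Apply Lemma \ref{union}, with $q=2^{-i}\Gamma$, to the sum of the $G_I$ over the class. Adding over the classes proves \eqref{level}, since $m/\Gamma=o(1)$.

\textbf{Step 3: summing the variances.}
For $R>0$, let $\varphi_R$ be the even convex function with $\varphi_R(0)=0$ and
$$
\varphi_R''(V)=(4H-3)R^{4H-3}(R+|V|)^{2-4H}.
$$
Because $H>3/4$, we have $\int_0^\infty\varphi_R''=1$, and so $0\le\varphi_R(V)\le|V|$. Put
$$
\Delta_R(I):=\tfrac12\varphi_R(V_I+u_I)+\tfrac12\varphi_R(V_I-u_I)-\varphi_R(V_I)\ge0 .
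$$
The sum over all $I$ of levels $1,\dots,n$ telescopes:
\begin{equation}\label{tele}
\sum_I|I|\Delta_R(I)=\sum_j\varphi_R(V_j)-2^n\varphi_R(V_{I_0})\le\|\gamma\| .
\end{equation}
Also $\Delta_R(I)\ge\frac12u_I^2\varphi_R''(u_I+|V_I|)$. Therefore
\begin{equation}\label{bell}
u_I(u_I+|V_I|)^{1-2H}\le C\bigl(R^{3-4H}\Delta_R(I)\bigr)^{1/2}+R^{2-2H}\mathbf 1_{\{u_I+|V_I|<R\}} .
\end{equation}

If $|V_I|\ge v/2$, use \eqref{bell} with $R_1=v/2$. This gives
$$
C_1\Gamma f_I\le\frac\eta{16}\Delta_{R_1}(I)+C\Gamma^2\eta^{-1}v^{3-4H}+C\Gamma v^{1-2H}.
$$
If $|V_I|<v/2$, use it with $R_2=\eta^{-1/(2H-1)}$, for which $\eta^{-1}R_2^{3-4H}=R_2^{2-2H}$. This gives
$$
C_1\Gamma f_I\le\frac\eta{16}\Delta_{R_2}(I)+C\Gamma^2\eta^{-(2-2H)/(2H-1)} .
$$
By \eqref{param}, the remainder is $o(1)$ in the first case and $o(M)$ in the second. At each level, convexity gives
$$
\sum_{|I|=2^i}|I|\,\mathbf 1_{\{|V_I|<v/2\}}\le\frac2v\sum_{|I|=2^i}|I|\,(v-V_I)_+\le\frac2v\sum_j(v-V_j)_+ .
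$$
There are at most $2N$ levels, and $v=MN$. With \eqref{tele} we obtain
$$
C_1\Gamma\sum_I|I|f_I\le\frac\eta8\|\gamma\|+o(N)\,2^n+o(1)\sum_j(v-V_j)_+ .
$$
Now add \eqref{top} and the inequalities \eqref{level}, and note that $N^{-2}=o(\eta)$.
\end{proof}

\section{Upper Bound}\label{s-upper}

We now transfer Proposition \ref{poly} to the polymer.

\begin{prop}\label{upper}
Let $T$ be regular and $S=(1-2/L)T$. Let $t=2^nS$ with $N\le n\le2N$. Then
\begin{align}
\E\log\E^X\exp\bigl(\cE_{[0,t]}(X)+(1-\eta)\theta X(t)\bigr)&\le tr+2^n\bigl(v+o(N)\bigr)\sigma,\label{U1}\\
\E\log\E^X\exp\bigl(\cE_{[0,t]}(X)+\tfrac\theta4(|X(t)|+D_t)\bigr)&\le tr+3\cdot2^nv\sigma .\label{U2}
\end{align}
\end{prop}

\begin{proof}
Put $\zeta=M^{-4}$, $b=\max(1,\lfloor w/L\rfloor)$ and $I_j=[jS,(j+1)S]$. To a path $X$ we attach the data
$$
y_j=b\lfloor X(jS)/b\rfloor,\qquad V_j=\frac{y_{j+1}-y_j}w,\qquad d_j=\Bigl\lfloor\frac1{Sw}\int_{I_j}|X-y_j|\Bigr\rfloor .
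$$
Let $\psi(V)=(|V|-v)_+-\eta|V|-\frac14(v-V)_+$. We shall prove that
\begin{equation}\label{master}
\E\log\E^X\exp\Bigl(\cE_{[0,t]}(X)+\sigma\sum_j\bigl(\psi(V_j)+\tfrac\zeta4d_j\bigr)\Bigr)\le tr+o(N)\,2^n\sigma .
\end{equation}
This implies both claims. For \eqref{U1}, use $\psi(V)\ge(1-\eta)V-v$ and $X(t)\le w(1+\sum_jV_j)$. For \eqref{U2}, use $\psi(V)\ge|V|/2-2v$, $2^{-n}\le\zeta$, and
$$
|X(t)|+D_t\le w\Bigl(2+2\sum_j|V_j|+2^{-n}\sum_jd_j\Bigr).
$$

\textbf{Step 1: the mean of one block.}
Fix $y\in b\Z$ and an integer $d\ge0$, and put $V=y/w$. Let $I$ have length $S$. For $x\in[0,b)$ and $x'\in[y,y+b)$, let $Z(x,x')$ be the part of $Z_I(x,x')$ that comes from the paths with $\lfloor(Sw)^{-1}\int_I|X|\rfloor=d$. We ignore data that no path realizes.

Place $I$ in the middle of $[0,T]$, leaving an interval of length $T/L$ on each side. Let $(x,x')$ maximize $Z$. Use the two side intervals to go from $0$ to $x$ and from $x'$ to $y$. Their noises are independent of $(x,x')$, and $b-1\le w/L$. After discarding the intervals that straddle an endpoint of $I$, we get from \eqref{R1}
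$$
p_{\zeta\theta}(T,y)\ge\E\log\max_{x,x'}Z(x,x')+\tfrac12\zeta\sigma d+2(rT/L-\sigma).
$$
On the other hand, $p_h$ is convex in $h$. By \eqref{R2} and \eqref{price},
\begin{align*}
p_{\zeta\theta}(T,y)&\le(1-M^{-3})\,p(T,y)+M^{-3}(rT+Mv\sigma)\\
&\le rT+\sigma\bigl(N/M-(|V|-v)_++M^{-3}|V|\bigr).
\end{align*}
There are $b^2$ pairs $(x,x')$, and $\log b\le w^K/K\le C\sigma$. Hence
\begin{equation}\label{mean}
\E\log\sum_{x,x'}Z(x,x')\le Sr+\sigma\Bigl(o(N)-(|V|-v)_++M^{-3}|V|-\frac\zeta2d\Bigr).
\end{equation}

\textbf{Step 2: all blocks together.}
Let $\gamma$ interpolate linearly the values $w\lfloor y_j/w\rfloor$ at the times $jS$. Then
\begin{equation}\label{dist}
\frac1{Sw}\int_{I_j}|X-\gamma|\le2+d_j+|V_j|,\qquad |\gamma|\le w\Bigl(1+\sum_j|V_j|\Bigr).
\end{equation}
For fixed data, let $e^{Y_j}$ be the partition function, with energy $\cE_{I_j}(X)-\cE_{I_j}(\gamma)$, of the paths on $I_j$ that are compatible with $(y_j,y_{j+1},d_j)$, summed over their starting points. The $Y_j$ are independent, and their means satisfy \eqref{mean}. By \eqref{varb} and \eqref{dist}, $Y_j$ is $C\sigma^2(1+d_j+|V_j|)^{1/2}$-concentrated. By the Markov property, the paths with the given data have total weight at most $\exp\sum_jY_j$.

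Apply Lemma \ref{union} to $\sum_jY_j$, with
$$
q=\frac{N^{1/5}}\sigma\le1,\qquad \pi=\prod_j\frac{cb}{w}\,(1+|V_j|)^{-2}(1+d_j)^{-2}.
$$
Since $1\le w/b\le2L$, the variance and entropy terms of block $j$ add up to at most
$$
C\sigma\bigl(N^{1/5}(1+d_j+|V_j|)^{1/2}+N^{4/5}\bigr)\le\sigma\Bigl(o(N)+\frac\zeta8(d_j+|V_j|)\Bigr).
$$
Here we used $N^{2/5}/\zeta=o(N)$. Consequently
\begin{multline}\label{blocks}
\E\log\E^X\exp\sum_j\Bigl(\cE_{I_j}(X)-\cE_{I_j}(\gamma)+\sigma\bigl((|V_j|-v)_+-2M^{-3}|V_j|+\tfrac38\zeta d_j\bigr)\Bigr)\\
\le tr+o(N)\,2^n\sigma .
\end{multline}

\textbf{Step 3: the residue and the polygon.}
Let $\cJ$ consist of the intervals $J\subset[0,t]$ that straddle some $jS$. Then
$$
\cE_{[0,t]}(X)=\sum_j\bigl(\cE_{I_j}(X)-\cE_{I_j}(\gamma)\bigr)+\bigl(\cE(X;\cJ)-\cE(\gamma;\cJ)\bigr)+\cE_{[0,t]}(\gamma).
$$
By Lemma \ref{residue} with $\rho=\zeta\theta/8$, and by \eqref{dist},
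$$
\cE(X;\cJ)-\cE(\gamma;\cJ)\le\frac{\zeta\sigma}8\sum_j(3+d_j+2|V_j|)+\Xi,
$$
where $\E\,\Xi\le CN^{2/3}\zeta^{-1/3}2^n\sigma=o(N)\,2^n\sigma$.

Measured in time units $S$ and space units $w$, the polygon $\gamma$ has integer slopes within $1$ of the $V_j$. The corresponding energy unit is $S^Hw^K\le\sigma$. Proposition \ref{poly} gives
$$
\cE_{[0,t]}(\gamma)\le\sigma\sum_j\Bigl(1+\frac\eta2|V_j|+\frac14(v-V_j)_+\Bigr)+\Xi',\qquad \E\,\Xi'\le o(N)\,2^n\sigma .
$$
As $2M^{-3}+\zeta/4\le\eta/2$, these two bounds and \eqref{blocks} prove \eqref{master}.
\end{proof}

\section{Iteration over Scales}\label{s-iter}

\begin{prop}\label{iter}
Let $T_0\in[N^{1/4},2N^{1/4}]$ and $T_k=L^kT_0$. Every $T_k$ is regular. The corresponding quantities $\theta_k,\sigma_k,r_k$ satisfy
$$
\theta_k\ge(1-\eta)^k,\qquad \sigma_{k+1}\ge L\sigma_k/4,\qquad 0\le r_{k+1}-r_k\le2v\sigma_k/T_k .
$$
\end{prop}

\begin{proof}
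\textbf{Step 1: the first scale.}
Let $T=T_0$. We have $T^{2H}\cN_T^{2K}\le\cN_T+T^4$. So \eqref{crude} gives $p(T,0)\ge-\kappa T$ and
\begin{equation}\label{base}
p_1(T,x)+|x|\le CN .
\end{equation}
Hence $g_T(1)\le CN\le v\sigma(T,1)$, which means that $\theta_0\ge1$.

For $x=\lceil vT\rceil$, the bound $\mathrm P(X(T)=x)\ge e^{-\kappa T}(\kappa T/2)^x/x!$ gives $\Omega_T(x)\le Cx\log N$. Hence $g_T(\log^2N)\ge vT\ge v\sigma(T,\log^2N)$, and $\theta_0\le\log^2N$.

It follows that $N^{1/5}\le w\le\sigma\le T<L$. Condition \eqref{R1} therefore concerns only $y=0$. It holds because $p(T/L,0)\ge-\kappa T/L$ and $rT\le CN$. Condition \eqref{R2} follows from \eqref{base}, since $\theta_0/M\le1$.

\textbf{Step 2: the new price.}
Suppose that $T$ is regular, and mark the quantities at time $LT$ by primes. Use \eqref{U1} with $n=2N$, so that $t=(L-2)LT$. By super-additivity, $(L-2)p(LT,x)\le p(t,(L-2)x)$. Hence
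\begin{equation}\label{step}
p(LT,x)+(1-\eta)\theta x\le LTr+L\bigl(v+o(N)\bigr)\sigma\qquad\text{for all }x\in\Z .
\end{equation}
At $x=0$ this gives $r'-r\le2v\sigma/T$, while $r'\ge r$ by super-additivity. Subtracting Proposition \ref{gain} from \eqref{step} gives
$$
g_{LT}\bigl((1-\eta)\theta\bigr)\le L(v-cN)\sigma .
$$
On the other hand,
$$
v\,\sigma\bigl(LT,(1-\eta)\theta\bigr)\ge vL^{1-\delta/(1-K)}\sigma\ge L(v-\delta vN)\sigma .
$$
Since $\delta v=o(1)$, we conclude that $\theta'\ge(1-\eta)\theta$.

For $x=L\lfloor vw\rfloor$, super-additivity and \eqref{price} give $\Omega_{LT}(x)\le\theta x+2Lv\sigma$. Therefore
$$
g_{LT}(8\theta)\ge7\theta x-2Lv\sigma\ge Lv\sigma\ge v\,\sigma(LT,8\theta),
$$
and $\theta'\le8\theta$. It follows that
$$
L\sigma/4\le\sigma'\le2L\sigma,\qquad Lw/32\le w'\le4Lw .
$$

\textbf{Step 3: regularity of $LT$.}
Clearly $\sigma'\ge N^{1/5}$ and $w'\ge1$. If $|y|\le w'/L\le4w$, then \eqref{price} gives
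$$
p(T,y)\ge rT-4\sigma\ge r'T-(2v+4)\sigma\ge r'T-\sigma' .
$$
This is \eqref{R1} at time $LT$.

For \eqref{R2}, use \eqref{U2} with $n=N+1$, so that $t=LT+(L-4)T$. We have $(\theta'/M)D_{LT}\le\frac\theta4D_t$. Pin the walk to $x$ at the times $LT,LT+T,\dots,t$, and discard the intervals that straddle these times. We obtain
$$
p_{\theta'/M}(LT,x)+(L-4)Tr\le tr+6Lv\sigma .
$$
Thus $p_{\theta'/M}(LT,x)\le LTr'+24v\sigma'$, which suffices since $M\ge24$.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it. Every large $t$ can be written as
\begin{equation}\label{tk}
t=2^n(1-2/L)T_k,\qquad N\le n<2N,
\end{equation}
for a suitable $k$ and a suitable $T_0\in[N^{1/4},2N^{1/4}]$. Then $T_k\le t\le L^2T_k$ and $k\le N^{-1}\log_2t$. Hence
\begin{equation}\label{thetak}
\theta_k\ge t^{-2\eta/N}.
\end{equation}

\section{The Lyapunov Exponent}\label{s-lyap}

For $\beta\in[0,2]$, $\theta\in\R$ and $\rho\ge0$, put
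$$
\Phi_t(\beta,\theta,\rho):=\E\log\E^X\exp\bigl(\beta\cE_{[0,t]}(X)+\theta X(t)+\rho\cN_t\bigr).
$$
Define $\widetilde\Phi_t$ in the same way with the full energy $\int_0^t\mathrm{d}B^{X(s)}_s$. Both functions are convex, and $0\le\Phi_t\le\widetilde\Phi_t$ by Jensen's inequality. We need a rough rate of convergence, which comes from a standard doubling argument (compare \cite{HN}).

\begin{lem}\label{rate}
The limit $\Lambda=\lim_{t\to\infty}\Phi_t/t$ is finite. For $t\ge1$, locally uniformly in $(\beta,\theta,\rho)$,
$$
t\Lambda-Ct^{1-\delta/2}\le\Phi_t\le t\Lambda,\qquad \widetilde\Phi_t\le\Phi_t+Ct^{1-\delta}.
$$
\end{lem}

\begin{proof}
We suppress $\beta$ and $\theta$. Discard the intervals containing $s$, and apply Jensen's inequality to the Gibbs law of $X(s)$ for the time interval $[0,s]$. This gives $\Phi_{s+t}\ge\Phi_s+\Phi_t$. So the limit exists and equals $\sup_t\Phi_t/t$.

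Let $\varepsilon=t^{-\delta}$, and note that $\sigma(t,\varepsilon)=t^{1-\delta}$. We claim that
\begin{equation}\label{double}
\Phi_{2t}(\rho)\le2\Phi_t(\rho+\varepsilon)+Ct^{1-\delta}\log(2t).
\end{equation}
By Lemma \ref{residue} with $\gamma'=0$, the intervals containing $t$ contribute at most $\frac\varepsilon2\cN_{2t}+\Xi$ to $\beta\cE_{[0,2t]}(X)$, where $\E\,\Xi\le Ct^{1-\delta}$. We may thus remove them and replace $\rho$ by $\rho+\varepsilon/2$.

The paths on $[0,t]$ that end at $y$ then have weight at most $e^{-\varepsilon|y|/2}$ times the total partition function with parameter $\rho+\varepsilon$. Let $e^{Y(y,m)}$ be the weight of the paths on $[t,2t]$ that start at $y$ and make $m$ jumps, the tilt $\theta$ acting on their increment. Then $\E Y(y,m)\le\Phi_t(\rho+\varepsilon)-\varepsilon m/2$. With $z=|y|+m$, the variable $Y(y,m)$ is $Ct^{2H}z^{2K}$-concentrated. Apply Lemma \ref{union} with $q=t^{\delta-1}$ and $\pi=c(1+z)^{-3}$. The resulting error is at most
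$$
t^{1-\delta}\sup_{z\ge0}\Bigl(C(z/t)^{2K}+C\log(2+z)-\frac z{2t}\Bigr)\le Ct^{1-\delta}\log(2t).
$$
This proves \eqref{double}. Iterating it, we get
$$
\Lambda(\rho)\le t^{-1}\Phi_t(\rho+C_2t^{-\delta})+Ct^{-\delta/2},\qquad C_2=\sum_{j\ge0}2^{-j\delta}.
$$
The choice $t=1$ shows that $\Lambda$ is locally bounded. Convexity then gives
$$
\Phi_t(\rho+C_2t^{-\delta})\le\Phi_t(\rho)+t^{-\delta}\Phi_t(\rho+C_2)\le\Phi_t(\rho)+Ct^{1-\delta}.
$$
This proves the bounds on $\Phi_t$. Finally, Lemma \ref{residue} for the intervals containing $0$ or $t$ gives $\widetilde\Phi_t(\rho)\le\Phi_t(\rho+\varepsilon)+Ct^{1-\delta}$, and the last display applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{rate}, $\lambda(\theta)=\Lambda(1,\theta,0)$ exists and is finite. It is even and convex, so $\lambda(\theta)\ge\lambda(0)$. Also $r_k\le\lambda(0)$ for every $k$.

Given a small $\theta\ne0$, define $t$ by $|\theta|=\frac14t^{-2\eta/N}$, and write $t$ as in \eqref{tk}. By \eqref{thetak}, $|\theta|\le\theta_k/4$. Hence \eqref{U2} and Lemma \ref{rate} give
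$$
\lambda(\theta)\le r_k+C\sigma_k/T_k+Ct^{-\delta/2}.
$$
By \eqref{thetak} and \eqref{param}, $\sigma_k/T_k\le Ct^{-\delta+\eta/N}\le Ct^{-\delta/2}$. Therefore
$$
\lambda(\theta)-\lambda(0)\le Ct^{-\delta/2}\le C|\theta|^{\delta N/(4\eta)} .
$$
Finally, $\delta N/(4\eta)\ge\delta^{-\alpha}$ by \eqref{param}. Enlarging $C$ extends the bound to all $|\theta|\le1$.
\end{proof}

\section{Wandering and Fluctuations}\label{s-exp}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $U(t)=\E\log u(t)$. The Gaussian Poincar\'e inequality and \eqref{varb} give
\begin{equation}\label{poinc}
\var\log u(t)\le Ct^{2H}\,\E\langle D_t^{2K}\rangle_t\le Ct^{2H}W(t)^{2K}.
\end{equation}
Since $H+K\xi_*=\xi_*$, it suffices to prove the upper bound on the wandering and the lower bound on the variance.

\textbf{Step 1: upper bound on the wandering.}
Write $t$ as in \eqref{tk}. By Lemma \ref{residue}, the intervals containing $0$ or $t$ contribute at most $\frac18\theta_kD_t+\Xi$ to the full energy, where $\E\,\Xi\le C\sigma_k$. So \eqref{U2} gives
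\begin{equation}\label{fin1}
U(t)+\E\log\Bigl\langle\exp\bigl(\tfrac18\theta_k(|X(t)|+D_t)\bigr)\Bigr\rangle_t\le tr_k+C\sigma_k .
\end{equation}
To bound $U(t)$ from below, write $t=t'+\sum_{j\le k}m_jT_j$, with integers $0\le m_j\le L^2$ and $0\le t'<T_0$. Super-additivity gives
$$
U(t)\ge p(t,0)\ge\sum_{j\le k}m_jT_jr_j-\kappa T_0 .
$$
By Proposition \ref{iter},
$$
\sum_{j\le k}T_j(r_k-r_j)\le2v\sum_{j\le i<k}L^{j-i}\sigma_i\le C\sigma_k .
$$
Also $t'r_k\le T_0\lambda(0)$ and $\sigma_k\ge1$. Hence $U(t)\ge tr_k-C\sigma_k$. Insert this in \eqref{fin1}, and use Jensen's inequality and \eqref{thetak}:
$$
\E\bigl\langle|X(t)|+D_t\bigr\rangle_t\le C\frac{\sigma_k}{\theta_k}=C\Bigl(\frac{T_k^H}{\theta_k}\Bigr)^{1/(1-K)}\le Ct^{\xi_*+3\eta/N}.
$$
By \eqref{param}, $3\eta/N\le\delta^{1+\alpha}$.

\textbf{Step 2: dependence on the starting point.}
Let $s=t-1\ge1$. Rescaling $[0,t]$ to $[0,s]$ multiplies the energy by $(t/s)^H$ and the jump rate by $t/s$. Thus
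$$
U(t)=\widetilde\Phi_s\bigl((t/s)^H,0,\log(t/s)\bigr)-\kappa .
$$
The argument equals $(1,0,0)+s^{-1}(\beta',0,\rho')$ with $\beta',\rho'\in[0,1]$. By convexity and Lemma \ref{rate},
\begin{equation}\label{lip}
U(t)\le U(t-1)+s^{-1}\widetilde\Phi_s(1+\beta',0,\rho')\le U(t-1)+C .
\end{equation}

Let $e^{F_x}$ be the full partition function on $[0,t]$ of the walk started at $x$, so that $F_0=\log u(t)$. For each $y\in\Z$, the process $(F_{x+y}-B^y_t)_x$ has the law of $(F_x)_x$. In particular, the increments $F_{y+1}-F_y$ are centered and identically distributed.

Let $e^{F'}$ be the full partition function on $[1,t]$ of the walk started at $0$. Let $Z$ be the one on $[0,1]$ of the walks from $1$ to $0$. Then $F_1\ge\log Z+F'$. Since $B^0\equiv0$, we also have $F_0\ge F'-\kappa$. Therefore
$$
(F_0-F_1)_+\le(F_0-F'+\kappa)+|\log Z| .
$$
We have $\E F'=U(t-1)$, and $\E|\log Z|$ is a finite constant. So \eqref{lip} gives
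$$
\E|F_1-F_0|=2\,\E(F_0-F_1)_+\le C .
$$

\textbf{Step 3: lower bound on the variance.}
For an integer $y\ge1$, the variables $F_y-B^y_t$ and $F_0$ have the same law. By Step 2,
$$
\sqrt{2/\pi}\;t^Hy^K=\E|B^y_t|\le\E|F_y-F_0|+\E\bigl|(F_y-B^y_t)-F_0\bigr|\le Cy+2\sqrt{\var F_0}\,.
$$
Take $y=\lfloor\varepsilon t^{\xi_*}\rfloor$ with $\varepsilon$ a small constant. Since $K<1$, this gives $\sqrt{\var F_0}\ge ct^{\xi_*}$. The remaining two bounds follow from \eqref{poinc}.
\end{proof}

\end{document}
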